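\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ulam}{\mathrm{S}^{\mathrm{U}}}
\newcommand{\lcs}{\mathrm{LCS}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\eps}{\varepsilon}

\title{The LSH Distortion of the Ulam Similarity is Nearly Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The LSH distortion of a similarity is the smallest factor within which the collision probability of a random hash function can approximate it. For the Ulam similarity, the normalized length of the longest common subsequence of two permutations of $n$ elements, Chierichetti, Giacchini, Kumar and Tani proved that the distortion lies between $\Omega(n^{0.12})$ and $O(n/\sqrt{\log n})$. They conjectured that it is $\tilde\Theta(\sqrt n)$.

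We disprove this conjecture and determine the distortion up to a power of $\log\log n$: it is $\Omega(n/\log^2 n)$ and $O(n(\log\log n)^4/\log^2 n)$.
\end{abstract}

\section{Introduction}

A locality-sensitive hashing (LSH) scheme represents a similarity by a random hash function, under which two objects collide with probability equal to their similarity~\cite{im98,c02}. The standard example is minHash, which represents the Jaccard similarity of sets~\cite{b97}. Many similarities have no such representation. Chierichetti, Kumar, Panconesi and Terolli~\cite{ckpt19} therefore defined the \emph{LSH distortion} of a similarity $S$ as the least $\Delta$ for which the collision probabilities can be kept between $S/\Delta$ and $S$.

Chierichetti, Giacchini, Kumar and Tani~\cite{cgkt26} studied this quantity for permutations of $n$ elements. They showed that the Cayley similarity has distortion $\Theta(n)$. For the Ulam similarity they proved an upper bound of $O(n/\sqrt{\log n})$ and, for $n$ of the form $8^{2^k}$, a lower bound of $\Omega(n^{0.12})$. They suggested that the upper bound could be lowered to about $n/\log n$, and conjectured that the truth is $\tilde\Theta(\sqrt n)$. To our knowledge, their bounds have not been improved.

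\paragraph{Our contributions.}
We show that the LSH distortion of the Ulam similarity is $n/(\log n)^{2-o(1)}$.
\begin{itemize}
\item We give a scheme with distortion $O(n(\log\log n)^4/\log^2 n)$ (Theorem~\ref{thm:ub}).
\item We prove that, for all large $n$, every scheme has distortion $\Omega(n/\log^2 n)$ (Theorem~\ref{thm:lb}). In particular, the conjecture is false.
\end{itemize}

\paragraph{Techniques.}
Our scheme picks a random element and compares its neighborhoods in the two permutations at many scales. One kind of test rewards neighbors that stay on the same side of the element. Spreading such a test over many scales gains a factor of about $\log n$. A second kind penalizes neighbors that change side. The penalty allows a larger reward, which gains another such factor.

For the lower bound, each element receives a random pair of positions. Most pairs come from a monotone expander, whose edges create only constantly long common subsequences. The others come from a planted set. We show that the probability of any combinatorial rectangle is approximated by a polynomial in the planted distribution with \emph{nonnegative} coefficients, provided that the planted fraction is $O(1/\log n)$. It then suffices to compare the probabilities with which two planted sets contain a given configuration of points. We construct a large increasing set, and a union of few decreasing sets that imitates it at a cost of $O(\log n)$ per point.

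\paragraph{Related work.}
The Ulam \emph{metric} embeds into $\ell_1$ with distortion $O(\log n)$~\cite{ck06}, and $\Omega(\log n/\log\log n)$ is necessary~\cite{ak10}. These results do not bound the LSH distortion, but both use multiscale arguments, as we do. The scheme of~\cite{cgkt26} also starts from a random element, and we keep their division into short and long common subsequences. Their lower bound uses positive semidefiniteness and wreath products, and ours uses neither.

Approximating rectangles by nonnegative juntas is an idea of G\"o\"os et al.~\cite{glmwz16}, developed further in~\cite{kmr17}. Those theorems concern product distributions, whereas we need a distribution supported on a graph of constant degree. Our proof conditions on a variable that makes the two inputs independent, as in lower bounds for set disjointness~\cite{r92,bjks04}. It then tensorizes a one-coordinate inequality, as in proofs of hypercontractivity~\cite{o14}. The monotone expanders of Bourgain and Yehudayoff~\cite{by13} are the only deep result we use. Lemma~\ref{lem:exp} is a packing estimate of Carleson and John--Nirenberg type, and Lemma~\ref{lem:near} uses local nondeterminism in the sense of Berman~\cite{b73}.

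\paragraph{Outline.}
Sections~\ref{sec:notation} and~\ref{sec:lsh} contain the definitions. The upper bound is proved in Section~\ref{sec:ub} and the lower bound in Section~\ref{sec:lb}. These two sections are independent, and each has its own parameters.

\section{Notation}\label{sec:notation}

Logarithms are in base $2$, all implied constants are absolute, and $n$ is sufficiently large. We write $[n]=\{1,\dots,n\}$.

\paragraph{Permutations.}
We view $\pi\in\bS_n$ as a list, in which $a$ has position $\pi^{-1}(a)$. The length of a longest common subsequence of $\pi$ and $\sigma$ is $\lcs(\pi,\sigma)$. Given $\pi$ and $\sigma$, two distinct elements are \emph{concordant} if they appear in the same order in both, and \emph{discordant} otherwise. A \emph{chain} is a set of pairwise concordant elements, and an \emph{antichain} is a set of pairwise discordant ones. Grouping the elements by the length of the longest chain ending at them partitions $[n]$ into $\lcs(\pi,\sigma)$ antichains.

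\paragraph{Planar sets.}
We identify the element $a$ with the point $(\pi^{-1}(a),\sigma^{-1}(a))$ and write $\|a-b\|$ for the $\ell_\infty$ distance. We let $\Ball(a,s)=\{b\in[n]:\|a-b\|\le s\}$. A \emph{strip} of width $m$ consists of the elements whose positions in one fixed permutation lie in a given set of $m$ consecutive integers. A subset of $\mathbb Z^2$ is \emph{increasing} (\emph{decreasing}) if it is the graph of a strictly increasing (decreasing) partial function.

\section{Similarities, LSH, and Distortion}\label{sec:lsh}

A \emph{similarity} on a finite set $\mathcal X$ is a symmetric function $S:\mathcal X^2\to[0,1]$ with $S(x,x)=1$ for all $x$. For a distribution $\cH$ over functions from $\mathcal X$ to a finite set, let $P_\cH(x,y)=\Pr_{h\sim\cH}[h(x)=h(y)]$.

\begin{definition}[\cite{ckpt19}]
The distribution $\cH$ \emph{$\Delta$-approximates} $(\mathcal X,S)$ if $S/\Delta\le P_\cH\le S$ on all pairs. The \emph{LSH distortion} of $(\mathcal X,S)$ is the least $\Delta$ for which such an $\cH$ exists.
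\end{definition}

\paragraph{Ulam Similarity.}
This is the similarity $\ulam(\pi,\sigma)=\lcs(\pi,\sigma)/n$ on $\bS_n$. It is always at least $1/n$, so a uniformly random function $\bS_n\to[n]$ achieves distortion $n$. We call this the \emph{trivial scheme}.

\section{Upper Bound for Ulam Similarity}\label{sec:ub}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:ub}
The similarity $\ulam$ on $\bS_n$ has LSH distortion $O(n(\log\log n)^4/\log^2 n)$.
\end{theorem}

Set
\[
d=\lfloor\log n\rfloor,\quad k=\lceil\log d\rceil,\quad w=\Big\lfloor\frac d{4k}\Big\rfloor,\quad \beta=\frac w{4k},\quad g=\Big\lceil\frac\beta{\log\beta}\Big\rceil,\quad B=1+gw.
\]
Then $gw=\Theta(d^2/k^4)$. Split the \emph{scales} $1,\dots,2kw$ into consecutive blocks $V_1,W_1,\dots,V_k,W_k$ of size $w$, and let $V=\bigcup_tV_t$.

To draw a hash function from $\cH$, first choose $a\in[n]$ uniformly. For a scale $j$, let $I_j(\pi)$ be the set of elements $b\ne a$ within $2^j$ positions of $a$ in $\pi$. As in minHash, choose an independent random order on $[n]$ for each $j$. Let $m_j(\pi)=(b,s)$, where $b$ is the first element of $I_j(\pi)$ in this order and $s=\pm1$ is the side of $a$ on which $b$ lies in $\pi$. We run the following independent tests. All random choices are part of the hash function, and so are shared by all inputs.
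\begin{itemize}
\item \emph{A sign test for each $j\in V$.} Draw independent uniform signs $(\xi_b)_{b\in[n]}$ and $(\zeta_\pi)_{\pi\in\bS_n}$. With probability $1/k$ the test outputs $\xi_bs$, where $(b,s)=m_j(\pi)$. Otherwise it outputs $\zeta_\pi$.
\item \emph{A match test for each $t\in[k]$.} Choose $j\in W_t$ uniformly, and output the image of $m_j(\pi)$ under a uniformly random function into $[B]$.
\end{itemize}
Let $K\ge1$ be the constant of Lemma~\ref{lem:antichain} below. With probability $2^{kw}B^k/(K^kn)$ the hash function returns the list of test outputs, and otherwise it returns $\pi$ itself. This probability is at most $1$, since $2^{kw}\le n^{1/4}$ and $B^k=n^{o(1)}$.

Fix $\pi\ne\sigma$. Let $2^jp_j(a)$ and $2^jq_j(a)$ be the numbers of elements of $\Ball(a,2^j)$ that are concordant and discordant with $a$, respectively. Note that $p_j,q_j\le2$. In this section, $f(A)$ stands for $\sum_{a\in A}f(a)$.

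\begin{lemma}\label{lem:formula}
There are numbers $\kappa_j(a)\in[1/4,1]$ such that $P_\cH(\pi,\sigma)=\omega([n])/(K^kn^2)$, where
\[
\omega=\prod_{j\in V}\Big(1+\frac{\kappa_j(p_j-q_j)}k\Big)\cdot\prod_{t=1}^k\Big(1+g\sum_{j\in W_t}\kappa_jp_j\Big).
\]
\end{lemma}
\begin{proof}
Condition on $a$, and let $\kappa_j=2^j/|I_j(\pi)\cup I_j(\sigma)|\in[1/4,1]$. The pairs $m_j(\pi)$ and $m_j(\sigma)$ are equal with probability $\kappa_jp_j$. They have the same element and opposite sides with probability $\kappa_jq_j$. So a sign test agrees with probability $\frac12(1+\kappa_j(p_j-q_j)/k)$, and a match test agrees with probability $\frac1B(1+g\sum_{j\in W_t}\kappa_jp_j)$. Multiply these and average over $a$.
\end{proof}

We need two geometric facts. For an antichain $A$ and $b\in[n]$, let $A_b$ be the set of elements of $A$ concordant with $b$, and let $A_{b,j}=A_b\cap\Ball(b,2^j)$. If $A_b\ne\emptyset$, let $r_b$ be the distance from $b$ to $A_b$.

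\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item[(a)] Either all elements of $A_b$ precede $b$, or all follow it. If $A_b$ is nonempty, it is covered by two strips of width $r_b$.
\item[(b)] Let $A$ be a chain or an antichain contained in a square of side $s$, and give each $a\in A$ a radius $s_a\in(0,s]$. There is $A^*\subseteq A$ such that $A\subseteq\bigcup_{a\in A^*}\Ball(a,s_a/2)$ and $\sum_{a\in A^*}s_a\le5s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two elements of $A_b$ on different sides of $b$ would be concordant. Let $a_0\in A_b$ be closest to $b$. Any other $a\in A_b$ is discordant with $a_0$, so it lies between $a_0$ and $b$ in one of the two permutations.

(b) Scan $A$ by decreasing radius, and keep an element unless it lies in $\Ball(a,s_a/2)$ for some $a$ already kept. List the kept elements from left to right. Each radius after the first is less than twice the distance to the preceding element. By monotonicity, these distances sum to at most $2s$.
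\end{proof}

Let $T(a)=\sum_{j=1}^{2kw}p_j(a)$ and $T'(a)=\sum_{j=1}^{2kw}q_j(a)$.

\begin{lemma}\label{lem:exp}
Every antichain $A$ satisfies $\sum_{a\in A}e^{T(a)/64}\le2n$, and every chain $C$ satisfies $\sum_{a\in C}e^{T'(a)/64}\le2n$.
\end{lemma}
\begin{proof}
Let $Q_j=\prod_{i=1}^j(1+p_i/32)$. We show by induction on $j$ that $Q_j(A)\le2m$ for every antichain $A$ in a strip of width $m\ge2^j$. This is clear for $j=0$. For $j\ge1$, telescoping gives
\[
Q_j(A)=|A|+\frac1{32}\sum_b\sum_{i=1}^j2^{-i}Q_{i-1}(A_{b,i}).
\]
At most $3m$ elements $b$ contribute. Fix one, and let $i_0\ge1$ be least with $2^{i_0}\ge r_b$. Only indices $i_0\le i\le j$ contribute. Lemma~\ref{lem:geometry}(a) and the induction hypothesis give $Q_{i_0-1}(A_b)\le4\cdot2^{i_0}$. Since $Q_{i-1}\le(17/16)^{i-i_0}Q_{i_0-1}$, the inner sum is at most $4\sum_{i\ge0}(17/32)^i<9$. Hence $Q_j(A)\le m+27m/32\le2m$.

Take $j=2kw$ and $m=n$, and use $1+z\ge e^{z/2}$ for $z\in[0,1]$. The statement about chains follows by reversing $\sigma$.
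\end{proof}

The next lemma shows that the sign tests pay for the match tests. Define
\[
\theta_j(a)=\frac{|\Ball(a,2^j)|}{2^j}=p_j(a)+q_j(a)+2^{-j},\qquad \vartheta_t(a)=\min_{j\in V_t}\theta_j(a),
\]
and put $u_0=1$ and $u_t=u_{t-1}\,e^{-\beta\vartheta_t}\big(1+g\sum_{j\in W_t}p_j\big)$. Let $\rho_t=2^{2tw}$ and $\mathcal N_t(A)=\bigcup_{a\in A}\Ball(a,\rho_t)$.

\begin{lemma}\label{lem:recursion}
There is a constant $K_1\ge1$ such that $u_t(A)\le K_1^t|\mathcal N_t(A)|$ for all $0\le t\le k$ and all antichains $A$.
\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=0$ being clear. We have
\begin{equation}\label{eq:step}
u_t(A)\le u_{t-1}(A)+g\sum_{b\in\mathcal N_t(A)}\sum_{j\in W_t}2^{-j}Y_{b,j},\qquad Y_{b,j}=\sum_{a\in A_{b,j}}u_{t-1}(a)e^{-\beta\vartheta_t(a)}.
\end{equation}
Fix $b$ with $A_b\neq\emptyset$, and let $R=\max(r_b,\rho_{t-1})$. For $j\in W_t$, we have $Y_{b,j}=0$ unless $2^j\ge R$. By Lemma~\ref{lem:geometry}(a), the set $\mathcal N_{t-1}(A_b)$ is covered by two strips of width $3R$. So $Y_{b,j}\le6RK_1^{t-1}$.

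For a second bound, let $A^z=\{a\in A_{b,j}:\vartheta_t(a)\le z\}$. This antichain lies in a square of side $2^j$. Give $a\in A^z$ the radius $s_a=2^i$, where $i\in V_t$ attains $\vartheta_t(a)$. Then $2\rho_{t-1}\le s_a\le2^j$ and $|\Ball(a,s_a)|\le zs_a$. The balls $\Ball(a,s_a)$ around the elements chosen by Lemma~\ref{lem:geometry}(b) cover $\mathcal N_{t-1}(A^z)$, so this set has at most $5z2^j$ elements. Therefore
\[
Y_{b,j}=\int_0^\infty\beta e^{-\beta z}u_{t-1}(A^z)\,dz\le\frac{5\cdot2^j}\beta K_1^{t-1}.
\]
The two bounds give
\[
g\sum_{j\in W_t}2^{-j}Y_{b,j}\le gK_1^{t-1}\sum_{i\ge0}\min\Big(\frac5\beta,\frac6{2^i}\Big)=O\Big(\frac{g\log\beta}\beta\Big)K_1^{t-1}=O(1)\cdot K_1^{t-1}.
\]
The implied constant does not depend on $K_1$, so \eqref{eq:step} completes the induction when $K_1$ is large enough.
\end{proof}

\begin{lemma}\label{lem:antichain}
There is a constant $K\ge1$ such that $\omega(A)\le K^kn$ for every antichain $A$.
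\end{lemma}
\begin{proof}
We have $\kappa_j(p_j-q_j)\le p_j-\frac14q_j=\frac54p_j-\frac14\theta_j+2^{-j-2}$. Using $1+z\le e^z$ on the sign tests, we get $\omega\le2e^{5T/(4k)}u_k$. Also $u_k\le(1+2gw)^k\le2^{2k^2}$. With $\eta=80/k<1$, it follows that
\[
\omega\le2\cdot2^{160k}\,(e^{T/64})^\eta\,u_k^{1-\eta}.
\]
H\"older's inequality and Lemmas~\ref{lem:exp} and~\ref{lem:recursion} give $\omega(A)\le2\cdot2^{160k}(2n)^\eta(K_1^kn)^{1-\eta}$.
\end{proof}

\begin{lemma}\label{lem:chain}
If $\lcs(\pi,\sigma)=\lambda n$ with $\lambda\ge d^{-2}$, then $\omega([n])=\Omega(\lambda n)\cdot(gw\lambda/160)^k$.
\end{lemma}
\begin{proof}
Let $C$ be a chain of size $\lambda n$. By Lemma~\ref{lem:exp}, at most $\lambda n/4$ of its elements have $e^{T'(a)/64}>8/\lambda$. By Lemma~\ref{lem:geometry}(b) with $s=n$, at most $\lambda n/4$ of its elements have a scale $j$ with $|C\cap\Ball(a,2^j)|\le\lambda2^j/20$.

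Let $a$ be one of the remaining elements, of which there are at least $\lambda n/2$. The first product in $\omega(a)$ is at least $e^{-2T'(a)/k}\ge(\lambda/8)^{128/k}=\Omega(1)$. For $j>w$ we have $p_j(a)\ge\lambda/20-2^{-j}\ge\lambda/40$. So the second product is at least $(gw\lambda/160)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Use $\cH$ or the trivial scheme, each with probability $1/2$. Let $\pi\ne\sigma$ and $\lambda=\ulam(\pi,\sigma)$. Since $[n]$ is a union of $\lambda n$ antichains, Lemmas~\ref{lem:formula} and~\ref{lem:antichain} give $P_\cH(\pi,\sigma)\le\lambda$. The trivial scheme satisfies the same inequality.

Let $\lambda_0=640K/(gw)=\Theta(k^4/d^2)$. If $\lambda<\lambda_0$, the trivial scheme collides with probability $1/n\ge\lambda/(\lambda_0n)$. If $\lambda\ge\lambda_0$, Lemmas~\ref{lem:formula} and~\ref{lem:chain} give $P_\cH(\pi,\sigma)=\Omega(4^k\lambda/n)=\Omega(d^2\lambda/n)$. So the distortion is $O(\lambda_0n)$.
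\end{proof}

\section{Lower Bound for Ulam Similarity}\label{sec:lb}

We now show that the power of $\log n$ in Theorem~\ref{thm:ub} is optimal.

\begin{theorem}\label{thm:lb}
The similarity $\ulam$ on $\bS_n$ has LSH distortion $\Omega(n/\log^2n)$.
\end{theorem}

We construct two distributions on pairs of permutations. The expected LCS is $\Omega(n/\log^2n)$ under the first and $O(1)$ under the second. Yet, up to an additive $O(1/n)$, no hash function collides more than $256$ times as often under the first. Both distributions are built on the following expanders.

\begin{theorem}[Bourgain and Yehudayoff~\cite{by13}]\label{thm:by}
There are constants $D$ and $c>0$ such that, for every large enough $m$, there are strictly increasing partial maps $\psi_1,\dots,\psi_D$ from $[m]$ to $[m]$ with $|\bigcup_i\psi_i(S)|\ge(1+c)|S|$ for all $S\subseteq[m]$ of size at most $m/2$.
\end{theorem}

Let $N=2^d$ be the least power of two with $N\ge n$, and apply the theorem to $X=\{0,\dots,2N-1\}$. Draw an \emph{edge} $e=(e_1,e_2)$ by choosing $e_1\in X$ uniformly and applying a uniformly random one of the $2D$ maps $\psi_i^{\pm1}$. If the map is undefined at $e_1$, put $e_2=e_1$. This distribution is symmetric, and Cheeger's inequality gives
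\begin{equation}\label{eq:poincare}
\Var(\varphi)=O(1)\cdot\E_e(\varphi(e_1)-\varphi(e_2))^2\qquad\text{for all }\varphi:X\to\mathbb R.
\end{equation}
Expectations and variances without a subscript, of functions on $X$, refer to the uniform distribution.

A \emph{coupling} is a distribution on $X^2$ with uniform marginals. Let $M_0$ be the coupling obtained by drawing $e$ and then letting $x$ and $y$ be independent uniform choices from $e_1,e_2$. Its support is covered by $2D+1$ increasing sets.

\paragraph{Rectangles.}
For $F:X\to[0,\infty)$, let $F_e=(F(e_1)+F(e_2))/2$. Let $\alpha_F$ be the $(|X|/4)$-th smallest value of $F$, counted with multiplicity. Then $F\le\alpha_F$ on at least a quarter of $X$, and $F\ge\alpha_F$ on at least three quarters. Put
\[
F^\hi=F\cdot\mathbf 1[F>2\alpha_F],\qquad F^\lo=F-F^\hi.
\]
The next lemma bounds an expectation from both sides by the same expression, with slightly different exponents.

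\begin{lemma}\label{lem:one}
There is a constant $c_0\in(0,1)$ with the following property. Let $0<\eps\le1/2$ and $0\le t\le c_0\eps$. Let $U$ be a coupling and $M=(1-t)M_0+tU$. For $F,G:X\to[0,\infty)$, define
\[
R_r=\E_e(F_eG_e)^r+t\,\E_{(x,y)\sim U}\Big[\big(F^\hi(x)G(y)\big)^r+\big(F^\lo(x)G^\hi(y)\big)^r\Big].
\]
Then $\E_{(x,y)\sim M}(F(x)G(y))^r$ is at least $R_r$ for $r=1+\eps$, and at most $R_r$ for $r=1-\eps$.
\end{lemma}
\begin{proof}
Let $f=F^r$, $g=G^r$, $f_0=(F^\lo)^r$ and $g_0=(G^\lo)^r$. Write $\E_U[f,g]$ for $\E_{(x,y)\sim U}f(x)g(y)$. Since $\E_{M_0}[f,g]=\E_ef_eg_e$, we have
\begin{equation}\label{eq:difference}
\E_M[f,g]-R_r=\E_e\big(f_eg_e-(F_eG_e)^r\big)+t\big(\E_U[f_0,g_0]-\E_{M_0}[f,g]\big).
\end{equation}
We show that the first term has the sign of $r-1$ and dominates the second.

For $a,b\ge0$, let $\delta(a,b)=1-\min(a,b)/\max(a,b)$, with $\delta(0,0)=0$. This is a metric, because $1-zz'\le(1-z)+(1-z')$ for $z,z'\in[0,1]$. It does not increase when both arguments are truncated, from above or from below, at the same value. As $r\le2$, we also have $|a^r-b^r|\le2\delta(a,b)\max(a,b)^r$. For an edge $e$, put $\delta_F=\delta(F(e_1),F(e_2))$, and define $\delta_G$ in the same way. Let
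\[
\bar s_e=\Big(\max_iF(e_i)\cdot\max_iG(e_i)\Big)^{r/2},\qquad \cE=\E_e\,\bar s_e^2(\delta_F^2+\delta_G^2).
\]

\emph{The first term.} If $F_e>0$, then $f_e=F_e^r\cdot\frac12((1+z)^r+(1-z)^r)$ with $z=|F(e_1)-F(e_2)|/(2F_e)\ge\delta_F/2$. The last factor equals $1+\sum_{i\ge1}\binom r{2i}z^{2i}$, and every coefficient $\binom r{2i}$ has the sign of $r-1$. So this factor is at least $1+\eps z^2/2$ for $r=1+\eps$, and at most $1-\eps z^2/4$ for $r=1-\eps$. The same holds for $G$, and $(F_eG_e)^r\ge\bar s_e^2/8$. Hence the first term of \eqref{eq:difference} is at least $\eps\cE/256$ for $r=1+\eps$, and at most $-\eps\cE/256$ for $r=1-\eps$.

\emph{The second term.} It remains to prove that $|\E_U[f_0,g_0]-\E_{M_0}[f,g]|=O(\cE)$. Let $s=\sqrt{fg}$ and $\eta_F=\delta(F,\alpha_F)$. Both $s(e_1)$ and $s(e_2)$ lie between $\bar s_e(1-\delta_F-\delta_G)$ and $\bar s_e$, so $\Var(s)=O(\cE)$ by \eqref{eq:poincare}.

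Let $\eta$ be either $\delta(\max(F,\alpha_F),\alpha_F)$ or $\delta(\min(F,\alpha_F),\alpha_F)$. Along an edge, $\eta$ changes by at most $\delta_F$, so $s\eta$ changes by at most $\bar s_e(2\delta_F+\delta_G)$. Since $s\eta$ vanishes on a quarter of $X$, we get $\E(s\eta)^2\le4\Var(s\eta)=O(\cE)$. Adding the two choices of $\eta$ and treating $G$ in the same way gives
\begin{equation}\label{eq:eta1}
\E\,s^2(\eta_F^2+\eta_G^2)=O(\cE).
\end{equation}
Put $a=\alpha_F^r$ and $b=\alpha_G^r$. On at least half of $X$ we have $s\ge\sqrt{ab}$, so $ab\le4(\E s)^2$. Also $(\E s)^2\,\E\eta_F^2\le2\E s^2\eta_F^2+2\Var(s)$, and likewise for $G$. Therefore
\begin{equation}\label{eq:eta2}
ab\,\E(\eta_F^2+\eta_G^2)=O(\cE).
\end{equation}

We now pass from $\E_U[f_0,g_0]$ to $\E_{M_0}[f,g]$ in three steps. Where $F>2\alpha_F$ we have $\eta_F\ge1/2$. It follows that $|f_0-a|\le6a\eta_F$ everywhere, and similarly $|g_0-b|\le6b\eta_G$. As $U$ has uniform marginals, Cauchy--Schwarz and \eqref{eq:eta2} give
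\[
|\E_U[f_0,g_0]-\E f_0g_0|=|\E_U[f_0-a,g_0-b]-\E(f_0-a)(g_0-b)|=O(\cE).
\]
Next, $0\le\E fg-\E f_0g_0\le4\E s^2(\eta_F^2+\eta_G^2)=O(\cE)$ by \eqref{eq:eta1}. Finally,
\[
|\E fg-\E_{M_0}[f,g]|=\tfrac14\big|\E_e(f(e_1)-f(e_2))(g(e_1)-g(e_2))\big|\le\E_e\bar s_e^2\delta_F\delta_G\le\cE.\qedhere
\]
\end{proof}

For a random coupling $U$, let $\mathcal D(t,U)$ be the following distribution on $X^n\times X^n$: draw $U$, and then draw the $n$ pairs $(x_i,y_i)$ independently from $(1-t)M_0+tU$. For a sequence $\mathbf p=(p_1,\dots,p_k)$ of points of $X^2$, write $U(\mathbf p)=\prod_iU(p_i)$.

\begin{lemma}\label{lem:compare}
Let $U,U'$ be random couplings and $A\ge1$. Suppose that $\E U(\mathbf p)\le A^k\,\E U'(\mathbf p)$ for all $k$ and all sequences $\mathbf p$ of length $k$. Put $\theta=c_0/\log n$ and $\lambda=\theta/(256A)$. Then, for all $\mathcal F,\mathcal G\subseteq X^n$,
\[
\Pr_{\mathcal D(\lambda,U)}[\mathcal F\times\mathcal G]\le256\Pr_{\mathcal D(\theta,U')}[\mathcal F\times\mathcal G]+2n^{-2}.
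\]
\end{lemma}
\begin{proof}
A \emph{branch} $\ell$ assigns to each coordinate either an edge $e$, or a point $(x,y)\in X^2$ together with a type in $\{1,2\}$. Let $\mu_\ell$ be the product of the probabilities of its edges. Let $\mathbf p_\ell$ be the sequence of its points, and let $k_\ell$ be their number.

Start with the indicator functions $F$ and $G$ of $\mathcal F$ and $\mathcal G$, and eliminate the coordinates $n,n-1,\dots,1$ in turn. At each step, regard $F$ and $G$ as functions of their last coordinate, with the other coordinates fixed. According to the choice made by $\ell$, replace the pair by
\[
(F_e,G_e),\qquad(F^\hi(x),G(y)),\qquad\text{or}\qquad(F^\lo(x),G^\hi(y)).
\]
This gives a function of the remaining $x$-coordinates and a function of the remaining $y$-coordinates, both with values in $[0,1]$. At the end we have two numbers, whose product we call $\nu_\ell$. It depends only on $\ell$, $\mathcal F$ and $\mathcal G$.

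Let $\eps=1/\log n$. For a fixed coupling, apply Lemma~\ref{lem:one} at each step, conditionally on the coordinates that remain. Then average over the coupling. Since an indicator function equals each of its positive powers, we obtain
\begin{align*}
\Pr_{\mathcal D(\lambda,U)}[\mathcal F\times\mathcal G]&\le\sum_\ell\mu_\ell\,\lambda^{k_\ell}\,\E U(\mathbf p_\ell)\,\nu_\ell^{1-\eps},\\
\Pr_{\mathcal D(\theta,U')}[\mathcal F\times\mathcal G]&\ge\sum_\ell\mu_\ell\,\theta^{k_\ell}\,\E U'(\mathbf p_\ell)\,\nu_\ell^{1+\eps}.
\end{align*}
We have $\sum_{\ell:k_\ell=k}\mu_\ell U(\mathbf p_\ell)=\binom nk2^k$. So the branches with $\nu_\ell\le n^{-4(k_\ell+1)}$ contribute at most $\sum_k\binom nk(2\lambda)^kn^{-2(k+1)}\le2n^{-2}$ to the first sum. Every other branch has $\nu_\ell^{-2\eps}\le256^{k_\ell+1}$. By the choice of $\lambda$, its term in the first sum is at most $256$ times its term in the second.
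\end{proof}

\paragraph{Two random sets.}
We next construct the planted sets, inside the grid $\mathcal Q=\{0,\dots,N-1\}^2$. Call a nonempty set $P\subseteq\mathcal Q$ \emph{regular} if it is increasing and any two of its points with $x<x'$ satisfy $x'-x\le y'-y\le3(x'-x)$.

A regular set $P$ with $k$ points has a \emph{cluster tree}. A \emph{gap} is the difference $\gamma$ between the $x$-coordinates of consecutive points, and its \emph{level} is $\lfloor\log\gamma\rfloor$. The root is $P$. A node $v$ with at least two points has level $j_v$, the largest level of its gaps. Cutting $v$ at all gaps of that level produces its $m_v\ge2$ children. The leaves are single points, and we give them level $0$.

Let $j_v^+$ be the level of the parent of $v$, with $j_v^+=d$ for the root. Points outside $v$ are at distance at least $2^{j_v^+}$ from $v$ in each coordinate. For an internal node, put $\Delta_v=j_v^+-j_v\ge1$. Sums and products over $v$ range over the internal nodes, so $\sum_v(m_v-1)=k-1$. Define
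\[
\Phi(P)=\frac1N\prod_v2^{-j_v(m_v-1)}\Delta_v^{-1/2}.
\]

A \emph{$j$-box} is a product of two half-open intervals with endpoints in $2^j\mathbb Z$. Its \emph{size} is the sum of its side lengths divided by $2^j$. Let $B_v$ be the smallest $j_v$-box containing $v$, and let $T_v$ be its size. Write $\diam(v)$ for the diameter of $v$ in the $x$-coordinate. For internal $v$, regularity gives $\diam(v)\le T_v2^{j_v}\le8\diam(v)$. The nodes containing a gap $\gamma$ have distinct levels, each at least $\lfloor\log\gamma\rfloor$. So each gap contributes at most $4$ to $\sum_v\diam(v)2^{-j_v}$, and
\begin{equation}\label{eq:sizes}
\sum_vT_v\le32k.
\end{equation}

\begin{lemma}\label{lem:near}
There is a random increasing set $\Gamma\subseteq\mathcal Q$, all of whose nonempty subsets are regular, such that $\E|\Gamma|\ge N/16$ and $\Pr[P\subseteq\Gamma]\le O(\sqrt d)^k\,\Phi(P)$ for every regular $P$ with $k$ points.
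\end{lemma}
\begin{proof}
Let $\chi(x)=\min(1,\max(0,2-|x|))$. For $-2\le j\le d$ and $z\in2^j\mathbb Z$, consider the two \emph{basic functions}
\[
2^j\chi\big((x-z)/2^j\big)\qquad\text{and}\qquad(x-z)\,\chi\big((x-z)/2^j\big).
\]
Let $Z$ be $c_1/\sqrt d$ times the sum of all basic functions with independent standard Gaussian coefficients, where $c_1>0$ is a small constant. The basic functions are $3$-Lipschitz, and at each point only $O(1)$ of them are nonzero for each $j$. Hence $\E|Z(x+1)-Z(x)|=O(c_1)$ and $\E|Z(x)|=O(c_1N)$.

Call $x\in\{0,\dots,N-1\}$ \emph{bad} if $|Z(x)-Z(x')|>|x-x'|$ for some $x'$ in the same range. Let $\Gamma$ consist of the points $(x,\lfloor2x+Z(x)\rfloor)$ that lie in $\mathcal Q$ and for which $x$ is not bad. Its nonempty subsets are regular.

The bad points are covered by intervals with integer endpoints on which the sum of $|Z(x+1)-Z(x)|$ exceeds the length. A minimal subcover covers no point more than twice. So there are at most $4\sum_{x=0}^{N-2}|Z(x+1)-Z(x)|$ bad points, which is $O(c_1N)$ in expectation. Every $x\in[N/8,N/4)$ that is not bad and has $|Z(x)|\le N/4$ gives a point of $\Gamma$. Thus $\E|\Gamma|\ge N/16$ when $c_1$ is small enough.

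The event $P\subseteq\Gamma$ confines $Z$ to a unit interval at each $x$-coordinate of $P$. List these coordinates in any order. The probability is at most the product of the reciprocals of the standard deviations of their $Z$-values, each conditioned on the earlier ones. Suppose that a combination $\varphi$ of basic functions, with coefficient vector $\mathbf c$, vanishes at all coordinates listed before $b$. The component of the Gaussian vector along $\mathbf c$ is then independent of the earlier values, so
\begin{equation}\label{eq:variance}
\Var(Z(b)\mid\text{earlier values})\ge\frac{c_1^2}d\cdot\frac{\varphi(b)^2}{\|\mathbf c\|_2^2}.
\end{equation}
Let $\chi_j^a(x)=\chi((x-z)/2^j)$, where $z\in2^j\mathbb Z$ is closest to $a$. This function is $1$ for $|x-a|\le2^{j-1}$ and $0$ for $|x-a|\ge2^{j+2}$.

Let $a_v$ be the least $x$-coordinate of the node $v$. List the least coordinate of $P$ first. The basic function $N\chi(x/N)$ shows that its variance is $\Omega(N^2/d)$. Then process the internal nodes, parents before children. At $v$, list $a_u$ for the children $u$ of $v$ other than the first, from left to right. When $b=a_u$ is listed, all earlier coordinates are at distance at least $2^{j_v}$ from it. So \eqref{eq:variance} with $\varphi=2^{j_v-2}\chi^b_{j_v-2}$ gives conditional variance $\Omega(4^{j_v}/d)$.

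We can do better for the first coordinate $b$ listed at $v$, since $a_v$ is then the only earlier coordinate in $v$. Let $J$ be the number of integers $j$ with $2\diam(v)\le2^j\le2^{j_v^+-2}$, so that $J\ge\Delta_v-3-\log T_v$. For each such $j$, the function $(x-a_v)\chi_j^{a_v}(x)$ is a combination of two basic functions of scale $j$, with coefficients of absolute value at most $1$. It vanishes at all earlier coordinates and equals $b-a_v\ge2^{j_v}$ at $b$. Taking $\varphi$ to be the sum of these functions gives conditional variance $\Omega(J4^{j_v}/d)$. As $\max(J,1)\ge\Delta_v/(4T_v)$, the conditional variance is $\Omega(4^{j_v}\Delta_v/(dT_v))$ in all cases.

Multiplying gives $\Pr[P\subseteq\Gamma]\le O(\sqrt d)^k\,\Phi(P)\prod_v\sqrt{T_v}$. The last product is $e^{O(k)}$ by \eqref{eq:sizes}.
\end{proof}

\begin{lemma}\label{lem:far}
There is a random set $\Gamma'\subseteq\mathcal Q$ with at most one point in each row and each column, which is a union of $L$ decreasing sets with $\E L\le2$, and such that $\Pr[P\subseteq\Gamma']\ge\Omega(1/\sqrt d)^k\,\Phi(P)$ for every regular $P$ with $k$ points.
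\end{lemma}
\begin{proof}
A \emph{pattern} of size $T=w_1+w_2$ is a list of at least two $0$-boxes inside $[0,w_1)\times[0,w_2)$, each entirely above and to the right of the previous one. It is determined by $w_1$ and by marking each row and column as starting a box, continuing a box, or unused. So there are at most $T3^T\le6^T$ patterns of size $T$, and each has at most $T$ boxes.

For a $j$-box $S$, the procedure $\Fill(S,j)$ returns a random subset of $S$. We use coordinates whose origin is the lower left corner of $S$.
\begin{enumerate}
\item For each $0\le i<j$ and each pattern of size $T$, do the following with probability $24^{-T}/(2\sqrt{d(j-i)})$. Scale the pattern by $2^i$, and run $\Fill(\cdot,i)$ independently on each of its boxes. The result is a \emph{tile} with sides $w_12^i$ and $w_22^i$. With the remaining probability the call is \emph{terminal}: set $i=0$ and $w_1=w_2=1$, and let the tile be a single point.
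\item Let $S$ have sides $W_12^i$ and $W_22^i$. Choose integers $0\le o_1<w_1$ and $0\le o_2<w_2(W_1+W_2)$ independently and uniformly. Place identical copies of the tile with lower left corners at $2^i(o_1+rw_1,\,o_2-rw_2)$ for $r\in\mathbb Z$. Return the points that lie in $S$.
\end{enumerate}
We have $\sum_{\Delta=1}^d1/(2\sqrt{d\Delta})\le1$ and $\sum_TT4^{-T}<1/2$. So a call is terminal with probability at least $1/2$, and it directly makes at most $1/2$ recursive calls in expectation.

Let $\Gamma'=\Fill([0,N)^2,d)$, and let $L$ be the number of terminal calls. Then $\E L\le2$. The boxes of a pattern use disjoint rows and columns, and so do the copies of a tile. Hence $\Gamma'$ has at most one point in each row and column. The copies of a decreasing subset of a tile together form a decreasing set. By induction, $\Gamma'$ is a union of $L$ decreasing sets.

In step 2, each position $2^i(z_1,z_2)$ with integers $0\le z_1<W_1$ and $0\le z_2<W_2$ is the corner of a copy with probability $1/(w_1w_2(W_1+W_2))$. Indeed, take $r=\lfloor z_1/w_1\rfloor$, $o_1=z_1-rw_1$ and $o_2=z_2+rw_2$, which are in the allowed ranges.

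Fix a regular $P$. For each node $u$ of its cluster tree, let $S_u$ be the smallest $j_u^+$-box containing $u$, and let $t_u$ be its size. Then $B_u\subseteq S_u$. The children of an internal node $v$ are separated by at least $2^{j_v}$ in both coordinates. So their boxes $S_u$ form a pattern in $B_v$, scaled by $2^{j_v}$, and their sizes sum to at most $T_v$.

Let $f_u=\Pr[u\subseteq\Fill(S_u,j_u^+)]$. For a leaf, a terminal call gives $f_u\ge2^{-j_u^+}/(2t_u)$. For an internal node $v$, it suffices to choose $i=j_v$ and the pattern just described, to succeed in each of its boxes, and to place a copy of the tile on $B_v$. Hence
\[
f_v\ge\frac{24^{-T_v}}{2\sqrt{d\Delta_v}}\cdot\frac{2^{j_v-j_v^+}}{T_v^2\,t_v}\prod_{u\text{ child of }v}f_u.
\]
Expand this inequality from the root. The product of $2^{j_u-j_u^+}$ over all nodes $u$ equals $N^{-1}\prod_v2^{-j_v(m_v-1)}$. There are fewer than $k$ internal nodes. By \eqref{eq:sizes}, the factors $24^{T_v}$, $T_v^2$ and $t_u$ have product $e^{O(k)}$. The bound follows.
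\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemmas~\ref{lem:near} and~\ref{lem:far}, there is a constant $C\ge1$ such that
\begin{equation}\label{eq:dominate}
\Pr[P\subseteq\Gamma]\le(Cd)^{|P|}\Pr[P\subseteq\Gamma']\qquad\text{for every }P\subseteq\mathcal Q.
\end{equation}
(If $P$ is nonempty and not regular, the left side is zero.) Reflect both sets by $y\mapsto N-1-y$. This preserves \eqref{eq:dominate}. Now $\Gamma$ is decreasing, and $\Gamma'$ is a union of $L$ increasing sets.

We turn these sets into couplings. Let $V$ be the $N\times N$ indicator matrix of $\Gamma$, and let $R$ and $R'$ be the diagonal matrices of its row sums and column sums. Put
\[
U=\frac1{4N}\begin{pmatrix}V&2I-R\\2I-R'&V^T\end{pmatrix},
\]
and define $U'$ from $\Gamma'$ in the same way. Both are couplings on $X^2$. The off-diagonal blocks of $U$ and $U'$ have the same support, and their entries agree within a factor of $2$. For a sequence $\mathbf p$ of $k$ points, those in the diagonal blocks all have positive mass exactly when a certain set of at most $k$ points is contained in $\Gamma$, or in $\Gamma'$ respectively. So \eqref{eq:dominate} gives the hypothesis of Lemma~\ref{lem:compare} with $A=2Cd$. Let $\theta$ and $\lambda=\Theta(1/\log^2n)$ be as in that lemma.

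Given $x,y\in X^n$, let $\pi_x$ list $[n]$ in increasing lexicographic order of $(x_i,i)$. Let $\sigma_y$ list $[n]$ in decreasing lexicographic order of $(y_i,i)$. Two elements are discordant if their points $(x_i,y_i)$ are equal or lie in a common increasing set. The support of $(1-\theta)M_0+\theta U'$ is covered by $(2D+1)+(2L+2)$ increasing sets. Therefore
\[
\E_{\mathcal D(\theta,U')}\lcs(\pi_x,\sigma_y)\le2D+7.
\]
On the other hand, elements at distinct points of $\Gamma$ form a chain. Under $\mathcal D(\lambda,U)$, each point of $\Gamma$ has mass at least $\lambda/(8n)$, so it is occupied with probability at least $1-e^{-\lambda/8}\ge\lambda/16$. Therefore
\[
\E_{\mathcal D(\lambda,U)}\lcs(\pi_x,\sigma_y)\ge\lambda n/256.
\]

Suppose that $\cH$ $\Delta$-approximates $(\bS_n,\ulam)$. Compose its hash functions with an independent uniformly random map into $[n]$. This increases each collision probability by an amount between $0$ and $1/n$. For a fixed function $h$ into $[n]$, the event $h(\pi_x)=h(\sigma_y)$ is a disjoint union of $n$ sets of the form $\mathcal F\times\mathcal G$. Apply Lemma~\ref{lem:compare} to each of them and average over $h$. We obtain
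\[
\frac\lambda{256\Delta}\le256\cdot\frac{2D+8}n+\frac2n.
\]
Hence $\Delta=\Omega(\lambda n)=\Omega(n/\log^2n)$.
\end{proof}

\section{Conclusions and Open Questions}

The best LSH scheme for the Ulam similarity improves on the trivial one by a factor of $(\log n)^{2-o(1)}$. We have not determined the exact order of the distortion, since our bounds differ by a factor of $(\log\log n)^4$. It is open whether any factor of $\log\log n$ is necessary. It is also open whether Theorem~\ref{thm:lb} holds for arbitrary positive semidefinite kernels, as the lower bound of~\cite{cgkt26} does. Our proof uses the fact that a collision event is a union of rectangles.

\end{document}
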